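\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage{thmtools,thm-restate}

\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

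\begin{document}

\title{On the Killing fields of $RCD^*(K,N)$-spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lie algebra of the group of measure preserving isometries of a compact $RCD^*(K,N)$-space is the space of its Killing vector fields. We prove an a priori estimate for the length of such a field, which appears to be new even for Riemannian manifolds and whose exponents are optimal for $N\geq4$. For $K=0$ and $N\geq 4$ we determine the possible distributions of this length: up to weak limits, they are exactly those that satisfy an explicit spectral gap inequality.
\end{abstract}
\maketitle

\section{Introduction.}

The curvature-dimension condition of Sturm \cite{Sturm} and Lott--Villani \cite{LV} gives a meaning to lower Ricci curvature bounds on metric measure spaces. Its Riemannian refinement, $RCD^*(K,N)$, holds on all limits of $N$-manifolds with $\Ric\geq K$ (see \cite{EKS}). An $RCD^*(K,N)$-space has Euclidean tangent cones almost everywhere \cite{MN,BS}, and it carries vector fields and Hessians \cite{Gigli}.

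The theorem of Myers and Steenrod \cite{MS} makes two assertions about a Riemannian manifold. Its isometry group is a Lie group; and this group acts smoothly, so that its Lie algebra consists of Killing fields. The first assertion was extended to Alexandrov spaces in \cite{FY}, to Ricci limit spaces in \cite{CC,CN}, and to $RCD^*(K,N)$-spaces by Guijarro and Santos-Rodr\'iguez \cite{GS} and by Sosa \cite{Sosa}. The second is false as it stands. Pan and Wei \cite{PW} found Ricci limit spaces with an isometric flow that has a non-rectifiable orbit, and this also happens on compact spaces of positive curvature \cite{Pan}. Several structure results for isometric actions have been proved under the additional hypothesis that principal orbits are Lipschitz \cite{GKMS,SR}.

In this paper we find out how much of the second assertion survives on a compact space, and what a lower Ricci bound says about the speed of an isometric flow. We write $G$ for the Lie group of measure preserving isometries of $(X,d,\m)$, and $\mathfrak g$ for its Lie algebra. After a change of the measure that keeps $K$ and $N$, every isometry belongs to $G$ \cite{SR}. Killing fields are understood in the weak sense of Definition \ref{def:killing}.

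\begin{restatable}{teorema}{liealgebra}\label{thm:A}
Let $(X,d,\m)$ be a compact $RCD^*(K,N)$-space, $N<\infty$.
\begin{enumerate}
\item For each $\xi\in\mathfrak g$ there is a unique vector field $V_\xi\in L^2(TX)$ such that, for every Lipschitz function $h$,
\[
\frac{d}{dt}\Big|_{t=0}h(\exp(t\xi)x)=\ip{V_\xi}{\nabla h}(x)\qquad\text{for $\m$-a.e. }x.
\]
\item The map $\xi\mapsto V_\xi$ is a linear isomorphism of $\mathfrak g$ onto the space of Killing fields.
\item For $\m$-a.e.\ $x$, the length metric of the orbit of $x$ under the identity component of $G$ is an invariant Riemannian metric.
\end{enumerate}
\end{restatable}

The square integrability of $V_\xi$ comes from the following estimate.

\begin{restatable}{teorema}{integrability}\label{thm:B}
Let $(X,d,\m)$ be a compact $RCD^*(K,N)$-space with $N>2$, $\m(X)=1$ and diameter at most $D$. If $V$ is a nonzero Killing field, then $\log|V|\in L^2(\m)$, and with $M=\exp\int\log|V|\,d\m$,
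\[
\int|V|^p\,d\m\leq C(K,N,D,p)\,M^p\qquad\text{for}\quad -2<p<\frac{2N}{N-2}.
\]
If $K\geq0$, the constant depends only on $N$ and $p$, and $\Var_\m(\log|V|)\leq1$.
\end{restatable}

The upper exponent is the Sobolev exponent, but the estimate does not follow from the Sobolev inequality: on a closed manifold $\int|\nabla V|^2=\int\Ric(V,V)$, and a lower Ricci bound does not control this quantity. For $N\geq4$ neither endpoint can be included (Corollary \ref{cor:sharp}).

For $K=0$ there is a complete answer. The \emph{spectral gap} $\gap(\mu)$ of a probability measure $\mu$ on $\R$ is the supremum of all $\lambda$ such that $\lambda\Var_\mu(\chi)\leq\int\chi'^2\,d\mu$ for all $\chi\in C^1_b$, the space of bounded $C^1$ functions with bounded derivative. Given a nonzero Killing field $V$, let $\mu_V$ be the distribution of $\log|V|$ under the probability measure proportional to $|V|^{2/(N-2)}\m$.

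\begin{restatable}{teorema}{characterization}\label{thm:C}
Let $N>2$.
\begin{enumerate}
\item Every nonzero Killing field $V$ of a compact $RCD^*(0,N)$-space satisfies
\[
\gap(\mu_V)\geq\Big(\frac{N-1}{N-2}\Big)^2.
\]
\item Conversely, if $N\geq4$, every probability measure on $\R$ whose spectral gap satisfies this bound is a weak limit of measures $\mu_V$ of this kind. If $N=4$, or if $N\geq6$ is an integer, the spaces can be taken to be closed Riemannian $N$-manifolds of positive Ricci curvature.
\end{enumerate}
\end{restatable}

The bound in (1) is preserved by weak limits. So for $N\geq4$ it is the only restriction, up to such limits, that nonnegative Ricci curvature places on the distribution of the length of a Killing field. To our knowledge Theorems \ref{thm:B} and \ref{thm:C} are new for smooth manifolds. We do not treat noncompact spaces, and we do not know the best upper exponent in Theorem \ref{thm:B} when $N<4$.

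On a manifold $(M,g)$ the argument is short. Put $u=\log|V|$ and $e=V/|V|$. Since $\nabla_ee=-\nabla u$, the tensor $\beta(u)g+\beta'(u)\,e\otimes e$ is divergence free for every function $\beta$. We pair it with the Hessian of a solution of a Poisson equation and apply Bochner's inequality. The range of exponents in Theorem \ref{thm:B} is the range in which this tensor, for $\beta(u)=e^{pu/2}$, satisfies the condition of Cordes \cite{Cordes}. On a singular space no regularity of $|V|$ is available at the outset. We recover the conservation law by comparing the heat kernel of $X$ with that of its quotient by a circle.

The closest earlier estimate that we know is due to Klartag and Kolesnikov \cite{KK}. They bounded by $4$ the variance of the logarithm of each eigenvalue of the derivative of the Brenier map between log-concave measures, using Bochner's inequality for a Hessian metric. Commutators of a vector field with the heat flow were used on these spaces in \cite{AT,BS}, and short time asymptotics of the heat kernel were used to prove an integration by parts formula in \cite{BGHZ}. Gigli and Rigoni \cite{GR} integrated harmonic vector fields on $RCD^*(0,N)$-spaces to isometries.

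Section 2 collects the background. Section 3 constructs the fields $V_\xi$, and Section 4 proves the conservation law. Theorem \ref{thm:B} and the first half of Theorem \ref{thm:C} are proved in Section 5, and Theorem \ref{thm:A} in Section 6. Section 7 contains the examples that complete Theorem \ref{thm:C}.

\section{Preliminaries.}

Throughout, $(X,d,\m)$ is a compact $RCD^*(K,N)$-space with more than one point and diameter at most $D$, and $\m$ is a probability measure of full support. The condition becomes weaker as $N$ grows, so we may assume $N>2$. We put
\[
K^-=\max\{-K,0\},\qquad \kappa=\frac1{N-2},\qquad c=1+\kappa=\frac{N-1}{N-2}.
\]
Integrals over $X$ are taken with respect to $\m$, and $\|\cdot\|$ is the norm of $L^2(\m)$. Unless stated otherwise, constants $C$ depend only on $K,N,D$.

\subsection{First order structure}
We use the calculus of \cite{Gigli}. A vector field is an element of the tangent module $L^0(TX)$, and $\lip h$ is the pointwise Lipschitz constant of $h$.

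\begin{thm}[\cite{MN,BS,GP,Cheeger}]\label{thm:structure}
There is an integer $n\leq N$ with the following properties.
\begin{enumerate}
\item Almost every point is regular, that is, its only tangent cone is $\R^n$. The tangent module has dimension $n$.
\item If $h$ is Lipschitz, then at almost every $x$ we have $\lip h(x)=|\nabla h|(x)$, and every blow-up of $h$ at $x$ is a linear function of slope $|\nabla h|(x)$.
\item Every function in $W^{1,2}(X)$ agrees with a Lipschitz function outside a set of arbitrarily small measure.
\end{enumerate}
\end{thm}

\subsection{The heat kernel}
Let $0=\lambda_0<\lambda_1\leq\cdots$ be the eigenvalues of $-\Delta$, let $\varphi_i$ be orthonormal eigenfunctions, and let $\A$ be their linear span. The Poincar\'e inequality gives $\lambda_1\geq C^{-1}$. The $\varphi_i$ are Lipschitz, their Lipschitz norms grow at most polynomially in $\lambda_i$, and $\lambda_i$ grows at least like a power of $i$ \cite[Appendix]{AHPT}. Hence the expansion
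\[
p_s^x(y)=p_s(x,y)=\sum_ie^{-\lambda_is}\varphi_i(x)\varphi_i(y)
\]
of the kernel of the heat semigroup $P_s$ converges in the Lipschitz norm, together with its time derivatives. The space $\A$ is dense in $C(X)$ and in $W^{1,2}(X)$.

\begin{thm}[\cite{JLZ}]\label{thm:gauss}
For $0<\epsilon<1$ and $0<s\leq2$,
\[
\frac{e^{-d(x,y)^2/((4-\epsilon)s)}}{C_\epsilon\,\m(B_{\sqrt s}(x))}\leq p_s(x,y)\leq\frac{C_\epsilon\, e^{-d(x,y)^2/((4+\epsilon)s)}}{\m(B_{\sqrt s}(x))},
\]
and $\sqrt s\,|\nabla p^x_s|(y)$ satisfies the same upper bound for almost every $y$.
\end{thm}

Together with the Bishop--Gromov inequality this gives $p_s\leq Cs^{-N/2}$, the formula $d^2=-\lim_{s\to0}4s\log p_s$, and
\begin{equation}\label{eq:grad}
|\nabla p_r^x|\leq Cr^{-1/2}p_{2r}^x,\qquad |\nabla p^x_{s-r}|\leq Cs^{-1/2}p_s(x,x)\qquad(0<r\leq s/2,\ s\leq1).
\end{equation}
Heat kernels converge pointwise under pointed measured Gromov--Hausdorff convergence \cite[Theorem 3.3]{AHT}. So at a regular point $x$,
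\begin{equation}\label{eq:blowup}
\frac{d(x,y_s)}{\sqrt s}\to\rho\quad\Longrightarrow\quad\frac{p_s(x,y_s)}{p_s(x,x)}\to e^{-\rho^2/4}\qquad(s\to0).
\end{equation}

\subsection{Bochner's inequality}
Every $f\in\A$ has a Hessian in $L^2$. For $f,\phi\in\A$ the function $\ip{\nabla f}{\nabla\phi}$ is bounded and belongs to $W^{1,2}(X)$, and for every vector field $W$ we have \cite{Gigli}
\begin{equation}\label{eq:product}
\ip{W}{\nabla\ip{\nabla f}{\nabla\phi}}=\Hess f(W,\nabla\phi)+\Hess\phi(W,\nabla f).
\end{equation}

\begin{thm}[{\cite[Theorem 3.3]{Han}}]
For $f\in\A$,
\[
\int(\Delta f)^2\geq\int\Big(K|\nabla f|^2+|\Hess f|^2+\frac{(\Delta f-\tr\Hess f)^2}{N-n}\Big).
\]
If $n=N$, then $\Delta f=\tr\Hess f$ and the last term is omitted.
\end{thm}

Let $e$ be a unit vector field and $a=\Hess f(e,e)$. Then $\Delta f-a$ is the sum of $n-1$ diagonal entries of $\Hess f$ and of $\Delta f-\tr\Hess f$. By the Cauchy--Schwarz inequality,
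\begin{equation}\label{eq:bochner}
\int\Big(a^2+\frac{(\Delta f-a)^2}{N-1}\Big)\leq\int(\Delta f)^2+K^-\int|\nabla f|^2.
\end{equation}

\subsection{Isometries}
\begin{thm}\label{thm:iso}
The group $G$ is a compact Lie group, and the fixed point set of each nontrivial isometry has measure zero \cite{GS,Sosa}. The quotient of $X$ by a closed subgroup of $G$, with the push-forward measure, is an $RCD^*(K,N)$-space \cite[Theorem 1.1]{GKMS}.
\end{thm}

The following definition says that the divergence and the symmetric derivative of $W$ vanish, in the weak sense of \cite{AT}. For a smooth field on a closed manifold it is the usual one.

\begin{defi}\label{def:killing}
A \emph{Killing field} is a vector field $W$ with $|W|\in L^1(\m)$ such that
\[
\int\ip W{\nabla h}=0,\qquad\int\big(\ip W{\nabla\phi}\Delta\psi+\ip W{\nabla\psi}\Delta\phi\big)=0
\]
for all Lipschitz functions $h$ and all $\phi,\psi\in\A$.
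\end{defi}

\section{The velocity of an isometric flow}

For $\xi\in\mathfrak g$ we write $\Phi_t=\exp(t\xi)$. The group $G$ acts continuously, hence smoothly, on each of the finite dimensional eigenspaces of $\Delta$. So for $\phi\in\A$ the derivative $D_\xi\phi=\frac d{dt}|_{t=0}\,\phi\circ\Phi_t$ exists at every point and belongs to $\A$. We transfer this differentiability to the metric by using eigenfunctions as coordinates.

\begin{lem}\label{lem:charts}
Up to a null set, $X$ is a countable disjoint union of Borel sets $U$, each with an $n$-tuple of eigenfunctions $\phi=(\phi^1,\dots,\phi^n)$, such that for every $x\in U$ the matrix $Q(x)=(\ip{\nabla\phi^i}{\nabla\phi^j}(x))$ is invertible and
\begin{equation}\label{eq:chart}
d(x,y)=(1+o(1))\,|Q(x)^{-1/2}(\phi(y)-\phi(x))|\qquad\text{as }y\to x\text{ in }X.
\end{equation}
If $h$ is Lipschitz and $\nabla h=\sum z_i\nabla\phi^i$ on $U$, then for almost every $x\in U$,
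\begin{equation}\label{eq:diff}
h(y)-h(x)=z(x)\cdot(\phi(y)-\phi(x))+o(d(x,y)).
\end{equation}
\end{lem}

\begin{proof}
Gradients of eigenfunctions generate the tangent module, so at almost every point $Q$ is invertible for some $n$-tuple. Apply Theorem \ref{thm:structure} to the functions $z\cdot\phi$ with $z\in\mathbb Q^n$. At almost every such point $x$, every blow-up of $\phi$ is then a linear map $L\colon\R^n\to\R^n$ with $LL^T=Q(x)$. Thus $Q(x)^{-1/2}L$ is orthogonal. If \eqref{eq:chart} failed along a sequence $y_j\to x$, a blow-up at the scales $d(x,y_j)$ would contradict this.

Similarly, at almost every $x$ we have $\lip(h-z\cdot\phi)(x)=|\nabla h-\sum z_i\nabla\phi^i|(x)$ for all $z\in\mathbb Q^n$, and so for all $z\in\R^n$. Taking $z=z(x)$ gives \eqref{eq:diff}.
\end{proof}

On each $U$ we define
\begin{equation}\label{eq:defV}
V_\xi=\sum_i(Q^{-1}D_\xi\phi)_i\,\nabla\phi^i,\qquad\text{so that}\qquad|V_\xi|^2=D_\xi\phi\cdot Q^{-1}D_\xi\phi.
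\end{equation}
This is a vector field that depends linearly on $\xi$. So far its length is only known to be finite almost everywhere.

\begin{prop}\label{prop:velocity}
At almost every $x$, for all $\xi\in\mathfrak g$,
\begin{equation}\label{eq:speed}
|V_\xi|(x)=\lim_{t\to0}\frac{d(x,\Phi_tx)}{|t|}=\sup_{t\neq0}\frac{d(x,\Phi_tx)}{|t|}.
\end{equation}
For every Lipschitz function $h$ we have $\frac d{dt}|_{t=0}\,h\circ\Phi_t=\ip{V_\xi}{\nabla h}$ almost everywhere. The function $|V_\xi|$ is invariant under $\Phi_t$, and it is positive almost everywhere if $\xi\neq0$.
\end{prop}

\begin{proof}
Put $y=\Phi_tx$ in \eqref{eq:chart} and \eqref{eq:diff}. This gives the limit in \eqref{eq:speed} and the derivative of $h$. The limit equals the supremum because $t\mapsto d(x,\Phi_tx)$ is even and subadditive. This supremum is invariant under the flow, and it vanishes only at fixed points of the flow. Theorem \ref{thm:iso} gives the last claim.
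\end{proof}

\begin{lem}\label{lem:commute}
Let $f,\phi\in\A$, with $f$ invariant under $\Phi_t$. Then, almost everywhere,
\[
\ip{\nabla f}{\nabla D_\xi\phi}=\Hess f(V_\xi,\nabla\phi)+\Hess\phi(V_\xi,\nabla f).
\]
\end{lem}

\begin{proof}
Put $h=\ip{\nabla f}{\nabla\phi}$. Then $h\circ\Phi_t=\ip{\nabla f}{\nabla(\phi\circ\Phi_t)}$, so $(h\circ\Phi_t-h)/t$ converges in measure to $\ip{\nabla f}{\nabla D_\xi\phi}$. Suppose that $h$ agrees with a Lipschitz function $\tilde h$ on a Borel set $E$. The difference quotients of $h$ and $\tilde h$ agree on $E\cap\Phi_{-t}E$, and $\m(E\setminus\Phi_{-t}E)\to0$. By Proposition \ref{prop:velocity} and the locality of the gradient,
\[
\ip{\nabla f}{\nabla D_\xi\phi}=\ip{V_\xi}{\nabla\tilde h}=\ip{V_\xi}{\nabla h}\qquad\text{a.e. on }E.
\]
Such sets $E$ exhaust $X$ up to a null set. Now use \eqref{eq:product}.
\end{proof}

\section{A conservation law}

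In this section $\Phi_t$ is a circle subgroup of $G$, with least period $2\pi$. We write
\[
V=V_\xi,\qquad u=\log|V|,\qquad e=V/|V|.
\]
We first approximate $u$ by Lipschitz functions, whose derivatives along invariant gradient fields are bounded in $L^2$. The bound comes from the next lemma, which involves no symmetry. Put $\Theta_s(x)=p_s(x,x)$.

\begin{lem}\label{lem:diagonal}
For every $f\in\A$ we have $\sup_{0<s\leq1}\|\ip{\nabla f}{\nabla\log\Theta_s}\|<\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:product} and integration by parts, all $\phi,\psi\in\A$ satisfy
\begin{equation}\label{eq:comm}
\int\big(\ip{\nabla f}{\nabla\phi}\Delta\psi+\ip{\nabla f}{\nabla\psi}\Delta\phi\big)=\int\big(\Delta f\ip{\nabla\phi}{\nabla\psi}-2\Hess f(\nabla\phi,\nabla\psi)\big).
\end{equation}
By the eigenfunction expansion, the same holds when $\phi$ and $\psi$ are heat kernels. For $x\in X$ and $0<r\leq s/2$ let
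\[
F_x(r)=\int p^x_r\,\ip{\nabla f}{\nabla p^x_{s-r}}=\sum_ie^{-\lambda_i(s-r)}\varphi_i(x)\,P_r\big(\ip{\nabla f}{\nabla\varphi_i}\big)(x).
\]
As $r\to0$, the function $x\mapsto F_x(r)$ converges in $L^2$ to $\frac12\ip{\nabla f}{\nabla\Theta_s}$. At the other end,
\[
|F_x(s/2)|=\frac12\Big|\int\Delta f\,(p^x_{s/2})^2\Big|\leq\frac12\|\Delta f\|_\infty\Theta_s(x).
\]
Using the heat equation, integrating by parts, and then using \eqref{eq:comm}, we get
\begin{align*}
F_x'(r)&=\int\big(\ip{\nabla f}{\nabla p^x_{s-r}}\Delta p^x_r+\ip{\nabla f}{\nabla p^x_r}\Delta p^x_{s-r}+p^x_r\,\Delta f\,\Delta p^x_{s-r}\big)\\
&=-\int\big(2\Hess f(\nabla p^x_r,\nabla p^x_{s-r})+p^x_r\ip{\nabla\Delta f}{\nabla p^x_{s-r}}\big).
\end{align*}
By \eqref{eq:grad},
\[
|F_x'(r)|\leq C\,\Theta_s(x)\Big(\frac{P_{2r}|\Hess f|(x)}{\sqrt{rs}}+\frac{\Lip(\Delta f)}{\sqrt s}\Big).
\]
Divide by $\Theta_s(x)$ and integrate over $0<r<s/2$. Since $P_{2r}$ is a contraction of $L^2$, Minkowski's inequality bounds the norm in the statement by $C(\|\Hess f\|+\Lip(\Delta f)+\|\Delta f\|_\infty)$.
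\end{proof}

\begin{lem}\label{lem:approx}
There are invariant Lipschitz functions $u_s$, $0<s\leq1$, that converge almost everywhere to $u$ as $s\to0$, and such that $\ip{\nabla f}{\nabla u_s}$ is bounded in $L^2$ for each invariant $f\in\A$.
\end{lem}

\begin{proof}
Let $X^*$ be the quotient of $X$ by the circle. The projection is a submetry, so it identifies Lipschitz functions on $X^*$ with invariant Lipschitz functions on $X$ and preserves $\lip$. By averaging, these functions are dense among the invariant elements of $W^{1,2}(X)$. Hence the Dirichlet form of $X^*$ is the restriction of that of $X$ to invariant functions. The eigenfunctions of $X^*$ are the invariant eigenfunctions of $X$, and the diagonal of its heat kernel is
\[
\Theta_s^*(x)=\frac1{2\pi}\int_{-\pi}^\pi p_s(x,\Phi_tx)\,dt.
\]
Define
\[
u_s=\log\Theta_s-\log\Theta_s^*+\tfrac12\log(s/\pi).
\]
The $L^2$ bound is Lemma \ref{lem:diagonal}, applied to $X$ and to the $RCD^*(K,N)$-space $X^*$. (If $X^*$ is a point, $f$ is constant.)

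Almost every $x$ is regular, satisfies \eqref{eq:speed} with $0<|V|(x)<\infty$, and has trivial isotropy. The last property holds because a nontrivial closed subgroup of the circle contains one of the countably many nontrivial elements of finite order. For such an $x$ there is $c_x>0$ with $d(x,\Phi_tx)\geq c_x|t|$ for $|t|\leq\pi$. Substitute $t=\sqrt s\,\tau$. By \eqref{eq:blowup} and dominated convergence, which Theorem \ref{thm:gauss} justifies,
\[
\frac{\Theta_s^*(x)}{\sqrt s\,\Theta_s(x)}\longrightarrow\frac1{2\pi}\int_\R e^{-|V|(x)^2\tau^2/4}\,d\tau=\frac1{\sqrt\pi\,|V|(x)}.
\]
Thus $u_s(x)\to u(x)$.
\end{proof}

Let $\HH\subset L^2(\m)$ be the subspace of invariant functions, and let $\HH_0$ consist of those with mean zero.

\begin{prop}\label{prop:law}
There is a bounded linear operator $T\colon\HH_0\to\HH$ with $T(\Delta f)=\Hess f(e,e)$ for invariant $f\in\A$. For all $v\in\HH_0$ and $\beta\in C^1_b$,
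\begin{gather}
\int\big(\beta(u)\,v+\beta'(u)\,Tv\big)=0,\label{eq:law}\\
\|Tv\|^2+\frac{\|v-Tv\|^2}{N-1}\leq\|v\|^2+K^-\int v\,(-\Delta)^{-1}v.\label{eq:Tbound}
\end{gather}
\end{prop}

\begin{proof}
Fix an invariant $f\in\A$. Along some sequence $s\to0$, the functions $\ip{\nabla f}{\nabla u_s}$ converge weakly in $L^2$ to a function $a\in\HH$. Let $\eta$ be Lipschitz, $\omega\in W^{1,2}(X)$ and $\beta\in C_b^1$. Integrate $\ip{\nabla f}{\nabla(\eta\,\beta(u_s-\omega))}$ by parts. Since $\beta(u_s-\omega)$ and $\beta'(u_s-\omega)$ converge boundedly almost everywhere, we may pass to the limit:
\begin{equation}\label{eq:renorm}
\int\beta(u-\omega)\big(\eta\Delta f+\ip{\nabla f}{\nabla\eta}\big)=-\int\eta\,\beta'(u-\omega)\big(a-\ip{\nabla f}{\nabla\omega}\big).
\end{equation}
Take $\beta(t)=\rho\arctan(t/\rho)$ and let $\rho\to0$. The left side tends to zero, and $\beta'$ tends to the indicator function of $\{0\}$. As $\eta$ is arbitrary,
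\begin{equation}\label{eq:local}
a=\ip{\nabla f}{\nabla\omega}\qquad\text{a.e. on }\{u=\omega\}.
\end{equation}

We use this to identify $a$. Fix a set $U$ of Lemma \ref{lem:charts}, and let $E\subset U$ be the set where $\det Q\geq\delta$ and $|V|\geq\delta$. On $E$, the pair $(Q,D_\xi\phi)$ stays in a compact subset of the domain of the smooth function $(Q,y)\mapsto\frac12\log(y\cdot Q^{-1}y)$. Multiply this function by a cutoff equal to $1$ near that compact set, and compose with $(Q,D_\xi\phi)$. The result is a function $\omega\in W^{1,2}(X)$, which equals $u$ on $E$ by \eqref{eq:defV}.

Write $z=Q^{-1}D_\xi\phi$, so that $V=\sum z_i\nabla\phi^i$ on $E$. By \eqref{eq:local} and the chain rule, almost everywhere on $E$,
\[
2|V|^2a=2\sum_iz_i\ip{\nabla f}{\nabla D_\xi\phi^i}-\sum_{i,j}z_iz_j\ip{\nabla f}{\nabla Q_{ij}}.
\]
By Lemma \ref{lem:commute}, the first term on the right is $2\Hess f(V,V)+2\sum z_i\Hess\phi^i(V,\nabla f)$. By \eqref{eq:product}, the double sum is $2\sum z_i\Hess\phi^i(V,\nabla f)$. Hence $a=\Hess f(e,e)$ on $E$, and therefore almost everywhere on $X$.

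For $v=\Delta f$, equation \eqref{eq:law} is now \eqref{eq:renorm} with $\eta=1$ and $\omega=0$, and \eqref{eq:Tbound} is \eqref{eq:bochner}. These functions $v$ are dense in $\HH_0$, and \eqref{eq:Tbound} shows that $T$ extends continuously.
\end{proof}

\section{Bounds on the length of a Killing field}

We prove Theorems \ref{thm:B} and \ref{thm:C}(1) for the fields $V_\xi$. Section 6 shows that these are all the Killing fields. The following lemma is the Cordes condition in the form that we need.

\begin{lem}\label{lem:cordes}
For $-1<\tau<N/(N-2)$ let
\[
\gamma(\tau)=\frac{N+\tau}{(1+\tau)^2+N-1},\qquad\theta(\tau)=\Big(\frac{(N-1)\tau^2}{(1+\tau)^2+N-1}\Big)^{1/2}.
\]
Then $\gamma(\tau)>0$, $\theta(\tau)<1$, and for all $v,a\in\R$,
\[
|v-\gamma(\tau)(v+\tau a)|^2\leq\theta(\tau)^2\Big(a^2+\frac{(v-a)^2}{N-1}\Big).
\]
\end{lem}

\begin{proof}
In $\R^2$ put $y=(a,(v-a)/\sqrt{N-1})$ and $y_\tau=(1+\tau,\sqrt{N-1})$. Then $v=y\cdot y_0$ and $v+\tau a=y\cdot y_\tau$. The orthogonal projection of $y_0$ to the line $\R y_\tau$ is $\gamma(\tau)y_\tau$, and its distance from $y_0$ is $\theta(\tau)$. This proves the inequality. The condition $\theta(\tau)<1$ is equivalent to $(1+\tau)((N-2)\tau-N)<0$.
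\end{proof}

We will truncate with the functions $\ell_j(t)=j\arctan(t/j)$. We will also use twice the following fact. If functions of uniformly bounded variance converge almost everywhere to a finite limit, then their means are bounded, by Chebyshev's inequality. So they are bounded in $L^2$ and converge in $L^1$.

\integrability*

\begin{proof}
Suppose first that $V=V_\xi$ generates a circle. Rescaling $V$ adds a constant to $u$, so Proposition \ref{prop:law} holds whatever the period is.

\emph{The variance.} By \eqref{eq:Tbound}, $\|T\|\leq C_0:=(1+K^-/\lambda_1)^{1/2}$. Take $v=\beta(u)-\int\beta(u)$ in \eqref{eq:law}. Then
\[
\|v\|^2=-\int\beta'(u)\,Tv\leq C_0\|\beta'(u)\|\,\|v\|.
\]
With $\beta=\ell_j$ and $j\to\infty$, we get $u\in L^2$ and $\Var_\m(u)\leq C_0^2$. Note that $C_0=1$ if $K\geq0$. From now on we rescale $V$ so that $\int u=0$, that is, $M=1$.

\emph{A reverse H\"older inequality.} Constants may now depend also on $p$. Put
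\[
\psi=\exp\big(\tfrac p2\ell_j(u)\big),\qquad\tau=\tfrac p2\ell_j'(u),\qquad w=\psi/\gamma(\tau).
\]
These are bounded invariant functions. The values of $\tau$ lie between $0$ and $p/2$, in a compact subset of $(-1,N/(N-2))$. So $\theta(\tau)\leq\theta_0<1$ and $C^{-1}\leq\gamma(\tau)\leq C$, uniformly in $j$. Let $v=w-\int w$. Equation \eqref{eq:law} says that $\int w\,\gamma(\tau)(v+\tau Tv)=0$. By Lemma \ref{lem:cordes} and \eqref{eq:Tbound},
\begin{align*}
\|w\|^2-\|w\|_1^2=\int wv&=\int w\,\big(v-\gamma(\tau)(v+\tau Tv)\big)\\
&\leq\theta_0\|w\|\Big(\|w\|^2+K^-\int v\,(-\Delta)^{-1}v\Big)^{1/2}.
\end{align*}
Splitting the spectrum at $\Lambda\geq1$ and using $p_s\leq Cs^{-N/2}$,
\[
\int v\,(-\Delta)^{-1}v\leq\Lambda^{-1}\|w\|^2+C\|P_{1/\Lambda}w\|^2\leq\Lambda^{-1}\|w\|^2+C\Lambda^{N/2}\|w\|_1^2.
\]
Choose $\Lambda$ with $\theta_0^2(1+K^-/\Lambda)<1$. The terms in $\|w\|^2$ can then be absorbed, and we obtain $\|w\|\leq C\|w\|_1$. Hence $\|\psi\|\leq C_1\|\psi\|_1$, with $C_1$ independent of $j$. If $K\geq0$, then $C_1$ depends only on $N$ and $p$.

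Since $\m\{|u|>R\}\leq C_0^2/R^2$, we also have $\|\psi\|_1\leq e^{|p|R/2}+C_0\|\psi\|/R$. The choice $R=2C_0C_1$ gives $\|\psi\|\leq2C_1e^{|p|R/2}$. Fatou's lemma finishes the proof for circles.

\emph{General flows.} Any $\xi\neq0$ lies in the Lie algebra of a torus of $G$, so it is a limit of generators $\xi_j$ of circles. By \eqref{eq:defV}, $\log|V_{\xi_j}|\to\log|V_\xi|$ almost everywhere. The variances are bounded, so the means converge. Both estimates pass to the limit by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Suppose first that $V$ generates a circle. By Theorem \ref{thm:B}, the function $E=e^{\kappa u}$ belongs to $\HH$. Define $L\colon\HH_0\to\HH$ by $Lv=v+\kappa Tv$. Since $K=0$, inequality \eqref{eq:Tbound} reads $(N-2)\|v\|^2+2\int v\,Tv\geq N\|Tv\|^2$. Completing the square gives
\begin{equation}\label{eq:square}
c\,\|Tv\|\leq\|Lv\|.
\end{equation}

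Let $\chi\in C_b^1$. Apply \eqref{eq:law} to $\beta=e^{\kappa\ell_j}\chi$ and let $j\to\infty$. Both $\beta(u)$ and $\beta'(u)$ are dominated by a multiple of $1+E$, so
\begin{equation}\label{eq:tilted}
\int E\,\big(\chi(u)\,Lv+\chi'(u)\,Tv\big)=0\qquad\text{for all }v\in\HH_0.
\end{equation}

We claim that $L(\HH_0)$ is the orthogonal complement of $E$ in $\HH$. It is orthogonal to $E$, by \eqref{eq:tilted} with $\chi=1$. Let $S\colon\HH\to\HH$ be equal to $v\mapsto v-\gamma(\kappa)Lv$ on $\HH_0$ and to zero on the constants. By Lemma \ref{lem:cordes} and \eqref{eq:Tbound}, $\|S\|\leq\theta(\kappa)<1$. So $I-S$ is invertible, and $L(\HH_0)=(I-S)\HH_0$ has codimension one. The claim follows.

Now let $\int\chi\,d\mu_V=0$. This means that $E\chi(u)$ is orthogonal to $E$, so $E\chi(u)=Lv$ for some $v\in\HH_0$. By \eqref{eq:tilted} and \eqref{eq:square},
\[
\|E\chi(u)\|^2=-\int E\chi'(u)\,Tv\leq c^{-1}\|E\chi'(u)\|\,\|E\chi(u)\|.
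\]
This is the inequality $c^2\Var_{\mu_V}(\chi)\leq\int\chi'^2\,d\mu_V$.

For general $\xi$, choose $\xi_j\to\xi$ as in the previous proof. Since $4\kappa<2N/(N-2)$, Theorem \ref{thm:B} shows that the weights $|V_{\xi_j}|^{2\kappa}$ are bounded in $L^2$. Hence $\mu_{V_{\xi_j}}\to\mu_{V_\xi}$ weakly, and the inequality passes to the limit.
\end{proof}

Theorem \ref{thm:B} also controls the exceptional orbits, such as those of \cite{PW,Pan}.

\begin{cor}
For $0<\alpha<2/N$, every $x\in X$ satisfies $d(x,\Phi_tx)\leq C(K,N,D,\alpha)\,(M|t|)^\alpha$.
\end{cor}

\begin{proof}
Write $\alpha=p/(p+N)$, with $0<p<2N/(N-2)$, and put $r=(M|t|)^\alpha$. We may assume $0<r\leq D$. Then $\m(B_r(x))\geq C^{-1}r^N$, so some $y\in B_r(x)$ satisfies \eqref{eq:speed} with $|V_\xi|(y)\leq CMr^{-N/p}$. Thus $d(x,\Phi_tx)\leq2r+CM|t|r^{-N/p}\leq Cr$.
\end{proof}

\section{The Lie algebra of the isometry group}

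\liealgebra*

\begin{proof}
Part (1) is Proposition \ref{prop:velocity}, together with the case $p=2$ of the estimate just proved for $V_\xi$. Uniqueness holds because gradients generate the tangent module.

For (2), the map is linear, and it is injective by Proposition \ref{prop:velocity}. If $h$ is Lipschitz, \eqref{eq:speed} gives $|h\circ\Phi_t-h|\leq\Lip(h)|t||V_\xi|$. We may therefore differentiate $\int h\circ\Phi_t=\int h$, and we get $\int\ip{V_\xi}{\nabla h}=0$. The operator $D_\xi$ on $\A$ is skew-symmetric and commutes with $\Delta$, which gives the second condition of Definition \ref{def:killing}. So $V_\xi$ is a Killing field.

Conversely, let $W$ be a Killing field and put $\partial\phi=\ip W{\nabla\phi}$. The first condition, applied to products, gives $\int(\partial\phi)\psi=-\int\phi\,\partial\psi$ on $\A$. The second then gives $(\lambda_i-\lambda_j)\int(\partial\varphi_i)\varphi_j=0$. Since $\A$ is dense in $C(X)$, it follows that $\partial$ preserves each eigenspace. Exponentiating on each of them, we obtain a group of orthogonal operators $U_t$ of $L^2(\m)$. For $\phi,\psi,\omega\in\A$, the Leibniz rule gives
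\[
\frac d{dt}\int U_t\phi\;U_t\psi\;U_t\omega=\int\ip W{\nabla(U_t\phi\;U_t\psi\;U_t\omega)}=0.
\]
Hence $U_t(\phi\psi)=U_t\phi\;U_t\psi$, and by density this holds for all $\phi\in\A$ and $\psi\in L^2$. Multiplication by $U_t\phi$ is thus conjugate to multiplication by $\phi$, so $\|U_t\phi\|_\infty=\|\phi\|_\infty$.

It follows that $U_t$ restricts to a strongly continuous group of automorphisms of the algebra $C(X)$. So $U_t\phi=\phi\circ\Phi_t$ for a continuous flow $\Phi_t$ on $X$. This flow preserves $\m$. It acts orthogonally on each eigenspace, so it preserves $p_s$, and therefore also $d^2=-\lim4s\log p_s$. Thus $\Phi_t=\exp(t\xi)$ for some $\xi\in\mathfrak g$. The fields $V_\xi$ and $W$ act in the same way on $\A$, so they are equal.

For (3), let $x$ belong to one of the sets $U$ of Lemma \ref{lem:charts}. By \eqref{eq:defV} and \eqref{eq:speed}, $\xi\mapsto|V_\xi|^2(x)$ is a quadratic form on $\mathfrak g$. Its kernel is the Lie algebra of the isotropy group $G_x$, and it is invariant under $G_x$. So it defines an invariant Riemannian metric on $G/G_x$, which is homeomorphic to the orbit. The map $g\mapsto\phi(gx)$ is smooth, so by \eqref{eq:chart} the ratio of $d(x,y)$ to the Riemannian distance tends to $1$ as $y\to x$ in the orbit. By homogeneity this holds uniformly along the orbit. The two distances therefore give the same length to every curve.
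\end{proof}

\section{Manifolds with a prescribed Killing field}

In this section $N\geq4$, and we put $k=N-2=1/\kappa$. Write the round metric of $\mathbb S^3$ as $\sigma^2+g_0$, where $\sigma$ is the connection form of the Hopf fibration and $g_0$ is the metric of curvature $4$ on $\mathbb S^2$. On $[0,L]\times\mathbb S^3$ consider the metric and the measure
\begin{equation}\label{eq:ansatz}
dr^2+h(r)^2\sigma^2+b(r)^2g_0,\qquad b^{N-4}\,d\vol.
\end{equation}
The Bakry--\'Emery tensor $\Ric_N=\Ric-(N-4)\Hess b/b$ is diagonal. By the formulas for Riemannian submersions \cite[Chapter 9]{Besse}, its eigenvalues in the radial, Hopf and horizontal directions are
\begin{align*}
\rho_1&=-\frac{h''}h-k\frac{b''}b,\\
\rho_2&=-\frac{h''}h-k\frac{h'b'}{hb}+\frac{2h^2}{b^4},\\
\rho_3&=\frac4{b^2}-\frac{2h^2}{b^4}-\frac{b''}b-\frac{h'b'}{hb}-(k-1)\frac{b'^2}{b^2}.
\end{align*}
A closed weighted manifold with $\Ric_N\geq0$ is an $RCD^*(0,N)$-space \cite{Sturm,LV}. If $N\geq6$ is an integer, we can replace the weight by a factor $\mathbb S^{N-4}$ with warping function $b$. The resulting Riemannian $N$-manifold has Ricci eigenvalues $\rho_1,\rho_2,\rho_3$ and
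\[
\rho_4=\frac{N-5}{b^2}-\frac{b''}b-\frac{h'b'}{hb}-(k-1)\frac{b'^2}{b^2}.
\]
In both cases the generator of the Hopf action has length $h$, and the distribution of $r$ is proportional to $hb^k\,dr$.

Only $\rho_1$ imposes a real restriction. The first lemma converts a spectral gap into the inequality $\rho_1>0$. It uses the derivative of the first eigenfunction, as in the work of Chen and Wang \cite{CW}.

\begin{lem}\label{lem:profile}
Let $w(u)\,du$ be a probability measure with smooth positive density on a compact interval $J$, with spectral gap $\lambda>c^2$. Let $I$ be a compact interval in the interior of $J$. Then there are smooth positive functions $h,b$ on some interval $[0,L]$, with $\rho_1>0$, such that $\log h$ pushes $h^{1+2\kappa}b^k\,dr$ forward to the restriction of $w\,du$ to $I$.
\end{lem}

\begin{proof}
Subscripts denote derivatives with respect to $u$. The first nonconstant Neumann eigenfunction $\varphi$ solves $(w\varphi_u)_u=-\lambda w\varphi$. By Sturm--Liouville theory we may assume that $Y=\varphi_u$ is positive on $I$. Define $h$, $b$ and the variable $r$ on $I$ by
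\[
h=e^u,\qquad b^{k+1}=wYe^{-cu},\qquad dr=\frac bA\,du,\qquad\text{where }A=e^{\kappa u}Y.
\]
Since $c=1+\kappa$, we have $h^{1+2\kappa}b^k\,dr=w\,du$. Put $Z=A(\log b)_u$. Derivatives with respect to $r$ are given by
\[
\frac{h''}h=\frac A{b^2}\,(A_u+A-Z),\qquad\frac{b''}b=\frac A{b^2}\,Z_u.
\]
We have $A_u+A=e^{\kappa u}(Y_u+cY)$ and $(k+1)Z=-e^{\kappa u}(\lambda\varphi+cY)$. Using $k\kappa=1$ and $k/(k+1)=1/c$, we find
\[
kZ_u-Z=-e^{\kappa u}\Big(\frac\lambda cY+Y_u\Big).
\]
Adding these terms gives $\rho_1=\dfrac{\lambda-c^2}c\,\dfrac{A^2}{b^2}>0$.
\end{proof}

The second lemma closes the ends and makes the other eigenvalues positive.

\begin{lem}\label{lem:closing}
Let $h,b$ be smooth positive functions on $[0,L]$ with $\rho_1>0$. Let $\mu$ be the normalized push-forward of $h^{1+2\kappa}b^k\,dr$ under $\log h$. Then $\mu$ is a weak limit of measures $\mu_V$, for Killing fields $V$ on closed manifolds of the form \eqref{eq:ansatz} with $\rho_1,\rho_2,\rho_3>0$, and with $\rho_4>0$ if $N\geq6$.
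\end{lem}

\begin{proof}
Fix a small $\eta>0$, and let $t$ be the distance to the nearest end of $[0,L]$. In this proof $C$ depends on $h$, $b$ and $N$, but not on $\eta$.

Using a cutoff, replace $h,b$ by positive functions $\tilde h,B$ that are constant for $t\leq\eta$ and agree with $h,b$ for $t\geq2\eta$. We can arrange that their logarithms and the first derivatives of these are bounded by $C$, and the second derivatives by $C/\eta$. Let $\zeta(t)$ be smooth and nonincreasing, equal to $1$ for $t\leq2\eta$ and to $0$ for $t\geq3\eta$. Define $\chi(t)$ by $\chi(0)=0$ and $\chi'=c_\eta\,\zeta\cos(t/2\eta)$, with $c_\eta>0$ chosen so that $\chi=1$ for $t\geq3\eta$. Put $H=\chi\tilde h$. Near each end,
\[
\rho_1(H,B)=\rho_1(\tilde h,B)-\frac{\chi''+2(\log\tilde h)'\chi'}\chi,
\]
where primes denote derivatives in $t$. This equals $1/(4\eta^2)$ for $t\leq\eta$, and it is at least $1/(4\eta^2)-C/\eta$ for $\eta\leq t\leq2\eta$. For $t\geq2\eta$ we have $-\chi''\geq\chi'/(2\eta)\geq0$, so it is at least $\rho_1(h,b)$ when $\eta$ is small. Hence $\rho_1(H,B)>0$ everywhere.

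Now use the functions $\delta^{3/2}H$ and $\delta B$ in \eqref{eq:ansatz}, with $\delta$ small. This does not change $\rho_1$. On $\{t\geq\eta\}$, as $\delta\to0$ with $\eta$ fixed,
\[
\rho_2=\frac{2H^2}{\delta B^4}+O(1),\qquad\rho_3=\frac4{\delta^2B^2}+O(\delta^{-1}),\qquad\rho_4=\frac{N-5}{\delta^2B^2}+O(1).
\]
So the required eigenvalues are positive there.

On $\{t\leq\eta\}$ the function $B$ is constant and $H$ is a multiple of $\sin(t/2\eta)$. There we replace $dt$ by $a(t)\,dt$, where $a$ is smooth and nondecreasing, equals $\delta^{3/2}H'(0)<1$ near $t=0$, and equals $1$ near $t=\eta$. The surface $a^2dt^2+\delta^3H^2\sigma^2$ is then a smooth disc, round near its center, and its curvature $K_0=-(H'/a)'/(aH)$ is positive. So the metric extends smoothly when the Hopf circles over the end are collapsed. On this region
\[
\rho_1=K_0,\qquad\rho_2\geq K_0,\qquad\rho_3=\frac4{\delta^2B^2}-\frac{2H^2}{\delta B^4},\qquad\rho_4=\frac{N-5}{\delta^2B^2},
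\]
and the required eigenvalues are again positive for small $\delta$.

Let $V$ be $\delta^{-3/2}$ times the generator of the Hopf action, so that $|V|=H$. The measure $\mu_V$ is the normalized push-forward of $H^{1+2\kappa}B^ka\,dr$ under $\log H$, where $a=1$ for $t\geq\eta$. For $t\geq3\eta$ we have $H=h$ and $B=b$, and the remaining part has mass at most $C\eta$. Hence $\mu_V\to\mu$ as $\eta\to0$.
\end{proof}

\characterization*

\begin{proof}
It remains to prove (2). Let $\gap(\mu)\geq c^2$. Dilating $\mu$ by a factor $1-\epsilon$ makes the inequality strict. The quantity $1/\gap$ is subadditive under convolution, so the inequality stays strict after convolving with a Gaussian of small variance. Conditioning the result to a large interval does not decrease the gap, since a test function on the interval can be extended by constants. So $\mu$ is a weak limit of measures that satisfy the hypothesis of Lemma \ref{lem:profile}. Apply that lemma with $I$ increasing to $J$, and then Lemma \ref{lem:closing}.
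\end{proof}

\begin{cor}\label{cor:sharp}
For $N\geq4$ the estimate of Theorem \ref{thm:B} fails at $p=-2$ and at $p=2N/(N-2)$, already for $K=0$. The bound $1$ for the variance is the best one that holds in all dimensions.
\end{cor}

\begin{proof}
Let $\mu_{V_j}\to\mu$ as in Theorem \ref{thm:C}, and let $M_j$ be the geometric mean of $|V_j|$. By Theorem \ref{thm:B}, the normalized weights $|V_j|^{2\kappa}/\int|V_j|^{2\kappa}$ are bounded in $L^2$, and $\Var(\log|V_j|)\leq1$. So $\mu_{V_j}\{s:|s-\log M_j|>R\}\leq C/R$. It follows that $\log M_j$ is bounded.

Take $\mu=ce^{-2c|s|}\,ds$, whose gap is $c^2$. At the two endpoints, $p-2\kappa=\pm2c$. By Fatou's lemma,
\[
\frac{\int|V_j|^p}{\int|V_j|^{2\kappa}}=\int e^{(p-2\kappa)s}\,d\mu_{V_j}(s)\longrightarrow\infty.
\]
Since $\int|V_j|^{2\kappa}\geq M_j^{2\kappa}$, the ratio $M_j^{-p}\int|V_j|^p$ is unbounded.

Next take for $\mu$ a Gaussian of variance $c^{-2}$. The distributions of $\log|V_j|$ under the reference measures are tight and proportional to $e^{-2\kappa s}\mu_{V_j}$. They therefore converge to a Gaussian of the same variance. So $\liminf\Var(\log|V_j|)\geq c^{-2}$, and $c\to1$ as $N\to\infty$.
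\end{proof}

\begin{rem}
Both endpoints come from familiar geometries. A rotation of the round $\mathbb S^N$ that fixes a subsphere of codimension two has $\int|V|^{-2}=\infty$. At the other end, the functions $h=r^{-(N-2)/(N+2)}$ and $b=r^{2/(N+2)}$ satisfy $\rho_1=0$, and $\int_0^1h^{p+1}b^k\,dr$ is finite exactly when $p<2N/(N-2)$. For even $N$, these are the growth rates of the Ricci-flat metrics given by the Calabi ansatz over a Calabi--Yau base.
\end{rem}

\end{document}
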